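\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[On lifting $p$-adic modular forms]{On lifting $p$-adic modular forms
to the $p$-adic Heisenberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Franc and Mason on the image of the
normalized character map of the $p$-adic Heisenberg algebra: the $p$-adic
Eisenstein family lifts to a $\Lambda$-adic family of states, and for $p=2$
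every $7/4$-overconvergent form of weight zero and tame level one is a
character. Both assertions come from one elementary trace formula, which we
prove. For the second we expand $j^{-1}$ as a power series in two Lambert
series and lift it term by term. This works with $1/4$ in place of $7/4$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Graded traces on vertex operator algebras (VOAs) are a standard source of
modular forms. For the rank one Heisenberg VOA $S_{\alg}$, the normalized traces
$f(v)$ are exactly the quasimodular forms of level one \cite{DMN,MT}. Both sides
of this correspondence can be completed $p$-adically. The forms give Serre's ring
$M_p$ \cite{Serre}, the states give the $p$-adic Heisenberg algebra $S$ of Franc
and Mason \cite{FM1}, and $f$ extends by continuity:
\[
\xymatrix{
S\ar[rr]^{\hat f} && M_p\\
S_{\alg}\ar[rr]_-{f}\ar[u] && \QQ_p[E_2,E_4,E_6]\ar[u]
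}
\]

Examples of non-classical forms in $\im\hat f$ were found in \cite{FM1,BF1}.
Franc and Mason \cite[Theorem 1.1]{FM2} then lifted the whole Eisenstein family
and, for $p=2$, the space $M_0^\dagger(7/4)$ of overconvergent forms of weight
zero. Barake and Franc \cite{BF2} enlarged this space to $M_0^\dagger(1/2)$ by
means of modular differential equations. Recently Barake, Franc, Mason and
Nasserden \cite{BFMN} proved that $\hat f$ is surjective for every $p$. They use
quadratic identities among Lambert series of $p$-power level, Katz's theory of
the Igusa tower, and a further argument at $p=2$.

The aim of this paper is a short and elementary proof of the theorem of Franc and
Mason. We obtain it in the following slightly stronger form, whose terms are
defined in Section \ref{SN}.

\begin{thm}\label{main}
Let $p$ be a prime.
\begin{enumerate}
\item For each nonzero even weight $k\in X$ there is a state $g_k\in S$ with
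$\hat f(g_k)=G_k^*$. These states vary continuously with $k$ and form a
$\Lambda$-adic family.
\item If $p=2$, then $\im\hat f$ contains $M_0^\dagger(1/4)$. It therefore contains
$M_0^\dagger(7/4)$ and $\QQ_2[j^{-1}]$.
\end{enumerate}
\end{thm}

As in \cite{FM2}, the series $G_k^*$ is defined only for $k\neq0$, since its
constant term has a pole at $0$. The ring printed as $\QQ_2(j^{-1})$ in
\cite[Theorem 1.1]{FM2} is the polynomial ring, as the abstract of that paper
makes clear. We do not recover the surjectivity theorem of \cite{BFMN}, and we do
not use it.

Most of the work in \cite{FM2} goes into part (2). There $j^{-n}$ is approximated
by classical forms of growing weight. These are lifted using Zhu's square bracket
modes, the lifts are rewritten in the monomial basis, and they are shown to
converge to a state of controlled norm. We avoid all four steps by a change of
coordinates. In place of the Eisenstein series $Q$ and $R$ of weights $4$ and $6$
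we use
\[
\alpha=\frac{1-Q}{120},\qquad \beta=\frac{1-R}{252}.
\]
These have no weight, but each monomial $\alpha^m\beta^n$ is the character of a
visibly $2$-integral state. So evaluation at $(\alpha,\beta)$ on a Tate algebra
factors through $\hat f$:
\[
\xymatrix{
& S\ar[dr]^{\hat f} &\\
\QQ_2\langle U,V\rangle\ar[ur]\ar[rr]_-{F\,\mapsto\,F(\alpha,\beta)} && M_2
}
\]
The bottom arrow is a ring homomorphism, although $\hat f$ is not. All powers of
$j^{-1}$ are therefore controlled once $8/j$ is written as an integral series in
$\alpha$ and $\beta$, and that takes one congruence modulo $8$.

This argument is the contribution of the paper, and its ingredients have the
following sources. The trace formula, Lemma \ref{wick}, is a case of Wick's
formula. Its square bracket version is due to Mason and Tuite \cite{MT}. The
version used here, with states indexed by continuous functions on $\ZZ_p$ through
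their Mahler expansions, is in \cite[\S\S4.2--4.3]{BFMN}; we prove the case we
need by the standard trace computation for a harmonic oscillator. The states
$g_k$ are those of \cite{FM2}. From \cite{FM2} we also take the idea of using two
generators, one for $Q$ and one for $R$, together with the fact that the resulting
double factorials are $2$-adic units. Apart from definitions and the classical
facts recalled in Section \ref{SN}, the only result we quote without proof is
Mahler's theorem.

Section \ref{SN} fixes notation and Section \ref{Schar} proves the trace formula.
Parts (1) and (2) of Theorem \ref{main} are proved in Sections \ref{SLambda} and
\ref{Szero} respectively.

\section{Background and notation}\label{SN}
We write $\abs{\cdot}$ for the $p$-adic absolute value, with $\abs{p}=p^{-1}$. The
norm $\norm{\cdot}$ of a polynomial or power series is the supremum of the
absolute values of its coefficients. The norm of a continuous function
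$\ZZ_p\to\QQ_p$ is its supremum norm. For $n\geq0$ we put
$(2n-1)!!=(2n)!/(2^nn!)=1\cdot3\cdots(2n-1)$, an odd integer.

\subsection{Weight space and the $\Lambda$-ring}
Weight space is $X=\varprojlim_N\ZZ/(p-1)p^N\ZZ$. By Euler's theorem, each $k\in X$
defines a continuous character $x\mapsto x^k$ of $\ZZ_p^\times$, and
\begin{equation}\label{euler}
x^k\equiv x^{k'}\pmod{p^{N+1}}\qquad\text{if } k-k'\in(p-1)p^NX.
\end{equation}
The weight $k$ is \emph{even} if $k\in 2X$, in which case $(-1)^k=1$. An element of
the Iwasawa algebra $\Lambda=\ZZ_p[[\ZZ_p^\times]]$ defines an analytic function on
$X$, with the group element $[d]$ giving $k\mapsto d^k$.

\subsection{Modular forms}\label{SSmf}
We use the classical series
\[
Q=1+240\sum_{d\geq1}\frac{d^3q^d}{1-q^d},\qquad
R=1-504\sum_{d\geq1}\frac{d^5q^d}{1-q^d},\qquad
j^{-1}=\frac{1-R^2Q^{-3}}{1728}.
\]
The ring $M_p$ is the closure of $\QQ_p[Q,R]$ in the Banach algebra of $q$-series of
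finite norm. For nonzero even $k\in X$ it contains
\[
G_k^*=\tfrac12\zeta_p(1-k)+\sum_{d\geq1,\ p\nmid d}\frac{d^{k-1}q^d}{1-q^d}.
\]
Here $\zeta_p$ is the Kubota--Leopoldt zeta function. The function
$k\mapsto\zeta_p(1-k)$ is continuous on the nonzero even weights, where it is a
quotient of functions coming from $\Lambda$, and it has a pole at $k=0$
\cite[\S1.6 and \S4]{Serre}.

For $p=2$ and $r\geq0$ we put, as in \cite{FM2},
\[
M_0^\dagger(r)=\Bigl\{\sum_{n\geq0}c_nj^{-n}\ :\ c_n\in\QQ_2,\ \
\abs{c_n}\,2^{12nr}\to0\Bigr\}.
\]
These spaces contain $\QQ_2[j^{-1}]$, and they grow as $r$ decreases.

\subsection{Heisenberg algebras}\label{SSheis}
Let $S_{\alg}=\QQ_p[h(-1),h(-2),\ldots]$, with identity element $\bone$. It is
graded by $\deg h(-d)=d$, and $L(0)$ is the degree operator. For $d\geq1$ the
operator $h(-d)$ is multiplication and $h(d)=d\,\partial/\partial h(-d)$, while
$h(0)=0$. Put $h(z)=\sum_{d\in\ZZ}h(-d)z^{d-1}$. The vertex operator of a monomial
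$v=h(-m_1-1)\cdots h(-m_t-1)$ is
\[
Y(v,z)={:}\prod_{i=1}^t\frac{1}{m_i!}\frac{\partial^{m_i}h(z)}{\partial z^{m_i}}{:}\,,
\]
where the colons mean that the operators $h(d)$ with $d>0$ are placed on the right
\cite{LL}. The \emph{zero mode} $o(v)$ is the coefficient of $z^{-\deg v}$, that is,
\begin{equation}\label{zeromode}
o(v)=\sum_{d_1+\cdots+d_t=0}\binom{d_1-1}{m_1}\cdots\binom{d_t-1}{m_t}\,
{:}h(-d_1)\cdots h(-d_t){:}\,.
\end{equation}
It preserves degrees, and only finitely many terms act nontrivially in each degree.
Extend $o$ linearly. The \emph{normalized character} of $v\in S_{\alg}$ is
\[
f(v)=\prod_{d\geq1}(1-q^d)\cdot\Tr_{S_{\alg}}o(v)q^{L(0)}.
\]

The $p$-adic Heisenberg algebra $S$ is the completion of $S_{\alg}$ for
$\norm{\cdot}$. Multiplication of polynomials makes $S$ a Banach algebra, and all
products of states below are taken in this sense. The operator \eqref{zeromode} has
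integer entries in the monomial basis, so $\norm{f(v)}\leq\norm{v}$ on $S_{\alg}$.
Hence $f$ extends to a continuous linear map $\hat f$ on $S$.

A family of states indexed by weights $k$ is \emph{$\Lambda$-adic} if the
coefficient of each nonconstant monomial, as a function of $k$, comes from
$\Lambda[1/p]$, and the coefficient of $\bone$ is a quotient of such functions. The
quotient must be allowed, as it is in the family of \cite{FM2}, because by
\eqref{zeromode} the coefficient of $\bone$ in $v$ is the constant term of
$\hat f(v)$.

\section{The character map}\label{Schar}
Let $\varphi\colon\ZZ_p\to\QQ_p$ be continuous. Mahler's theorem \cite{Mahler},
applied to $\varphi(x+1)$, states that the numbers
\begin{equation}\label{mahler}
c_m(\varphi)=\sum_{i=0}^m(-1)^{m-i}\binom mi\varphi(i+1)
\end{equation}
tend to $0$, and that $\varphi(x)=\sum_{m\geq0}c_m(\varphi)\binom{x-1}{m}$ uniformly
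on $\ZZ_p$. We may therefore define a state
\[
h_\varphi=\sum_{m\geq0}c_m(\varphi)\,h(-m-1)\in S.
\]
It is linear in $\varphi$, satisfies $\norm{h_\varphi}\leq\norm{\varphi}$, and lies in
$S_{\alg}$ when $\varphi$ is a polynomial. We also define the symmetric bilinear form
\[
B(\varphi,\psi)=\sum_{d\geq1}\bigl(\varphi(d)\psi(-d)+\varphi(-d)\psi(d)\bigr)
\frac{d\,q^d}{1-q^d},
\]
which satisfies $\norm{B(\varphi,\psi)}\leq\norm{\varphi}\norm{\psi}$.

\begin{lem}\label{wick}
For continuous $\varphi,\psi\colon\ZZ_p\to\QQ_p$ and $n\geq0$,
\[
\hat f(h_\varphi^{2n})=(2n-1)!!\,B(\varphi,\varphi)^n
\qquad\text{and}\qquad
\hat f(h_\varphi h_\psi)=B(\varphi,\psi).
\]
\end{lem}

\begin{proof}
The second identity is the polarization of the first for $n=1$. Both sides of the
first are continuous in $\varphi$, so we may assume that $\varphi$ is a polynomial.
By \eqref{zeromode} and multilinearity,
\[
o(h_\varphi^{2n})=\sum_{d_1+\cdots+d_{2n}=0}\varphi(d_1)\cdots\varphi(d_{2n})\,
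{:}h(-d_1)\cdots h(-d_{2n}){:}\,.
\]
We take the trace in the basis of monomials $\prod_{d\geq1}h(-d)^{e_d}$. A term of
the sum has a nonzero diagonal entry only if no $d_i$ is zero and, for each $d\geq1$,
the values $d$ and $-d$ occur equally often among the $d_i$, say $k_d$ times each.
Given $(k_d)$ with $\sum k_d=n$, there are $(2n)!/\prod_d(k_d!)^2$ such terms. Each
of them multiplies the monomial with exponents $(e_d)$ by
\[
\prod_{d\geq1}\bigl(d\,\varphi(d)\varphi(-d)\bigr)^{k_d}\,k_d!\binom{e_d}{k_d}.
\]
Multiply by $\prod_d(1-q^d)q^{de_d}$ and sum over the $e_d$, using
\[
(1-q^d)\sum_{e\geq0}\binom ek q^{de}=\Bigl(\frac{q^d}{1-q^d}\Bigr)^k.
\]
Each power of $q$ receives finitely many contributions, and the result is
\[
f(h_\varphi^{2n})=(2n)!\sum_{\sum k_d=n}\ \prod_{d\geq1}\frac1{k_d!}
\Bigl(\varphi(d)\varphi(-d)\frac{d\,q^d}{1-q^d}\Bigr)^{k_d}
=\frac{(2n)!}{n!}\Bigl(\frac{B(\varphi,\varphi)}2\Bigr)^n
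\]
by the multinomial theorem.
\end{proof}

\section{A $\Lambda$-adic lift of the Eisenstein family}\label{SLambda}
For a nonzero even weight $k$, let $\varphi_k$ be the continuous function equal to
$x^{k-2}$ on $\ZZ_p^\times$ and to $0$ on $p\ZZ_p$. Put
\[
g_k=\tfrac12\zeta_p(1-k)\bone+\tfrac12h_{\varphi_k}h(-1)\in S.
\]

\begin{proof}[Proof of Theorem \ref{main}(1)]
The function $\varphi_k$ is even, and $h(-1)$ is the state attached to the constant
function $1$. So Lemma \ref{wick} gives
\[
\hat f(g_k)=\tfrac12\zeta_p(1-k)+\tfrac12B(\varphi_k,1)
=\tfrac12\zeta_p(1-k)+\sum_{p\nmid d}\frac{d^{k-1}q^d}{1-q^d}=G_k^*.
\]
By \eqref{euler} the map $k\mapsto\varphi_k$ is continuous for the supremum norm, so
$k\mapsto g_k$ is continuous. The coefficient of $\bone$ in $g_k$ is
$\frac12\zeta_p(1-k)$. By \eqref{mahler}, the coefficient of $h(-m-1)h(-1)$ is the
value at $k$ of the finite sum
\[
\frac12\sum_{\substack{1\leq d\leq m+1\\ p\nmid d}}
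(-1)^{m+1-d}\binom m{d-1}d^{-2}\,[d]\ \in\ \tfrac12\Lambda.
\]
No other monomials occur, so the family is $\Lambda$-adic.
\end{proof}

\section{Characters of weight zero}\label{Szero}
From now on $p=2$. The Tate algebra $\QQ_2\langle U,V\rangle$ is the Banach algebra
of series $\sum c_{mn}U^mV^n$ with $c_{mn}\to0$ as $m+n\to\infty$. Its unit ball is
the subring $\ZZ_2\langle U,V\rangle$. The $q$-series
\[
\alpha=\frac{1-Q}{120}=-2\sum_{d\geq1}\frac{d^3q^d}{1-q^d},\qquad
\beta=\frac{1-R}{252}=2\sum_{d\geq1}\frac{d^5q^d}{1-q^d}
\]
have integer coefficients. Hence $F\mapsto F(\alpha,\beta)$ is a continuous algebra
homomorphism $\QQ_2\langle U,V\rangle\to M_2$.

\subsection{Two special states in $S_{\alg}$}
Since $x=1+\binom{x-1}1$ and $x^2=1+3\binom{x-1}1+2\binom{x-1}2$, the states attached
to $x$ and $x^2$ are
\[
a=h(-1)+h(-2),\qquad b=h(-1)+3h(-2)+2h(-3).
\]

\begin{lem}\label{lift}
For every $F=\sum c_{mn}U^mV^n\in\QQ_2\langle U,V\rangle$, the series
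\[
v_F=\sum_{m,n\geq0}c_{mn}\frac{a^{2m}b^{2n}}{(2m-1)!!\,(2n-1)!!}
\]
converges in $S$, and $\hat f(v_F)=F(\alpha,\beta)$.
\end{lem}

\begin{proof}
The series converges because $a$ and $b$ have integer coefficients, the denominators
are odd, and $c_{mn}\to0$. For $s,t\in\QQ_2$ let $\varphi(x)=sx+tx^2$. Then
$h_\varphi=sa+tb$ and $\varphi(d)\varphi(-d)=-s^2d^2+t^2d^4$, so
$B(\varphi,\varphi)=s^2\alpha+t^2\beta$. By Lemma \ref{wick},
\[
\frac{f\bigl((sa+tb)^{2N}\bigr)}{(2N)!}=\frac{(s^2\alpha+t^2\beta)^N}{2^NN!}.
\]
Taking $N=m+n$ and comparing coefficients of $s^{2m}t^{2n}$ gives
\[
f(a^{2m}b^{2n})=(2m-1)!!\,(2n-1)!!\,\alpha^m\beta^n.
\]
The lemma follows by linearity and continuity of $\hat f$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{main}(2)]
Since $8\mid120$, the element $1-120U$ has the inverse $\sum_{i\geq0}(120U)^i$ in
$\ZZ_2\langle U,V\rangle$, and this inverse is congruent to $1$ modulo $8$. Since
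$4\mid252$, we also have $(1-252V)^2\equiv1\pmod 8$. As $216=8\cdot27$, it follows
that
\[
J=\frac{1-(1-252V)^2(1-120U)^{-3}}{216}\in\ZZ_2\langle U,V\rangle,
\qquad
J(\alpha,\beta)=\frac{1-R^2Q^{-3}}{216}=\frac8j.
\]
Now let $\sum c_nj^{-n}\in M_0^\dagger(1/4)$, so that
$\abs{8^{-n}c_n}=\abs{c_n}\,2^{3n}\to0$. Since $\norm{J}\leq1$, the series
$F=\sum_n8^{-n}c_nJ^n$ converges in $\QQ_2\langle U,V\rangle$. By Lemma \ref{lift},
\[
\hat f(v_F)=F(\alpha,\beta)=\sum_{n\geq0}c_nj^{-n}.\qedhere
\]
\end{proof}

\begin{rmk}
Since $\norm{v_F}\leq\norm{F}$, the proof gives an explicit lift of $j^{-n}$ of norm
at most $2^{3n}$, where the bound in \cite{FM2} is $2^{21n}$. In the square bracket
notation of that paper, $a=h[-2]\bone$ and $b=2h[-3]\bone$. The lifts there are
written using powers of the \emph{operators} $h[-2]$ and $h[-3]$, whose annihilation
terms have even denominators. We take powers of the \emph{polynomials} $a$ and $b$
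instead, so those denominators never appear.
\end{rmk}

\end{document}
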